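\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}
\newtheorem{quest}{Question}

\begin{document}

\begin{center}
\textsc{\Large Sums and products of continued fractions\\[2pt] with every second partial quotient prescribed.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study continued fractions in which the partial quotients of even order, or those of odd order, are prescribed. If the prescribed value is $1$, then every positive real number is a product of two infinite continued fractions, one of each kind, and every real number outside $\frac{1+\sqrt5}{2}+\mathbb{Z}$ is a sum of two such fractions. This answers two recent questions. For a prescribed value $r\ge2$ we show that the number of summands needed to represent all real numbers is exactly $r(r+2)$ in the odd case, but only $\log_2\log_2r+O(1)$ in the even case. In the even case three factors represent every positive number, whatever $r$ is.
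\end{abstract}

\section{Introduction}
Every irrational number $x$ has a unique expansion
$$
x=[a_0;a_1,a_2,\ldots]=a_0+\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}},\qquad a_0\in\mathbb{Z},\quad a_1,a_2,\ldots\in\mathbb{Z}_+ .
$$
We call $a_1,a_3,\ldots$ the partial quotients of odd order and $a_2,a_4,\ldots$ those of even order. The integer part $a_0$ is never restricted. For a nonempty set $A\subset\mathbb{Z}_+$ put
$$
\mathcal E(A)=\{x\notin\mathbb{Q}:\ a_2,a_4,\ldots\in A\},\qquad
\mathcal O(A)=\{x\notin\mathbb{Q}:\ a_1,a_3,\ldots\in A\}.
$$
When $A=\{r\}$ we write $\mathcal E_r$ and $\mathcal O_r$. All these sets are invariant under integer shifts. For $X\subset\mathbb{R}$ let $g(X)$ be the least $k$ such that every real number is a sum of exactly $k$ elements of $X$.

Hall \cite{Hall} proved that every real number is a sum of two continued fractions with partial quotients at most $4$. Cusick \cite{Cusick} obtained the analogue for partial quotients at least $2$. Many other restrictions have been studied since then (see \cite{CL}, \cite{Astels}, \cite{Shulga}, \cite{GN}). Han\v{c}l and Turek \cite{HT} restricted only every second partial quotient. They showed that every real number is a sum, and every positive number is a product, of two continued fractions whose partial quotients of even order equal $1$. The recent preprint \cite{Rep} proves that every real number is a sum of two continued fractions whose partial quotients of odd order lie in $\{1,2\}$, and raises the following questions.

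\begin{quest}\label{q1}
Is every real number a sum of two continued fractions, one having only ones in the odd positions and the other having only ones in the even positions?
\end{quest}
\begin{quest}\label{q2}
Is every positive real number a product of two such continued fractions?
\end{quest}
\begin{quest}\label{q3}
What happens to sums and products if the partial quotients of odd order, or of even order, equal a fixed $r>1$, or are bounded from above or from below?
\end{quest}

Here we answer Questions \ref{q1} and \ref{q2} completely. Question \ref{q3} is open-ended, and our answer to it is partial. We find $g(\mathcal O_r)$ exactly, we find $g(\mathcal E(A))$ up to an absolute additive constant, and we show that three factors from $\mathcal E(A)$ always suffice. We do not decide whether two factors from $\mathcal E_r$ suffice when $r>1$.

\section{Main results}
Let $\varphi=\frac{1+\sqrt5}{2}$. We begin with the sumset from Question \ref{q1}.

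\begin{theor}\label{th1}
One has $\mathcal E_1+\mathcal O_1=\mathbb{R}\setminus(\varphi+\mathbb{Z})$.
\end{theor}

The exception appears only because we insist on infinite expansions. Indeed, $\varphi+\mathbb{Z}\subset\mathcal E_1$ and $0=[-1;1]$. So the answer to Question \ref{q1} is positive if finite continued fractions are admitted, and otherwise exactly one class modulo $1$ is missing. Theorem \ref{th1} is proved in Section \ref{s1}. For products there is no exception, as we show in Section \ref{s2}.

\begin{theor}\label{th2}
Every $z>0$ can be written as $z=xy$ with positive $x\in\mathcal E_1$ and $y\in\mathcal O_1$.
\end{theor}

For larger prescribed values the two parities behave very differently.

\begin{theor}\label{th3}
Let $A\subset\mathbb{Z}_+$ be a nonempty set with $r=\min A\ge2$. Then
$$
\log_2\log_2r-3<g(\mathcal E(A))<\log_2\log_2r+7 .
$$
Moreover, $\mathcal E_r+\mathcal E_r$ omits an interval for every $r\ge2$.
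\end{theor}

\begin{theor}\label{th4}
For every $r\ge2$ one has $g(\mathcal O_r)=r(r+2)$.
\end{theor}

Theorem \ref{th3} covers both the condition $a_{2j}=r$ and the condition $a_{2j}\ge r$. Its last assertion shows that the additive theorem of Han\v{c}l and Turek holds for no constant other than $1$. Sections \ref{s3} and \ref{s4} contain the proofs.

Positive elements of $\mathcal O_r$ exceed $\frac1{r+1}$, so no fixed number of such factors can give all positive numbers. For even order the number of factors does not even depend on $r$.

\begin{theor}\label{th5}
For every $r\ge1$, each positive real number is a product of three positive elements of $\mathcal E_r$.
\end{theor}

This is proved in Section \ref{s5}.

\section{Preliminaries}
Fix $r\ge1$ and put
$$
K=\mathcal E_r\cap(0,1),\qquad T_a(x)=\cfrac{1}{a+\cfrac{1}{r+x}}\quad(a\in\mathbb{Z}_+).
$$
Then $T_a(K)\subset K$ and $\mathcal O_r\cap(0,1)=\{\frac1{r+w}:w\in K\}$. The function $T_a(x)$ increases in $x$ and decreases in $a$, so the largest element of $K$ is
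$$
m=[0;1,r,1,r,\ldots].
$$
By a \emph{chart} with parameters $(u,\lambda,c)$ we mean a function
$$
f(x)=u+\frac{\lambda x}{1+cx},\qquad u\in\mathbb{R},\quad\lambda>0,\quad0\le c\le1,
$$
considered on $[0,1]$. The parameters of a chart $f_i$ are denoted by $(u_i,\lambda_i,c_i)$.

\begin{lem}\label{chart}
Let $f$ be a chart with parameters $(u,\lambda,c)$, let $a\in\mathbb{Z}_+$, and put $b=a+c+\frac1r$. Then $f\circ T_a$ is a chart with parameters
$$
\Bigl(u+\frac\lambda b,\ \frac{\lambda}{b^2r^2},\ \frac{br-1}{br^2}\Bigr).
$$
For any sequence $n_1,n_2,\ldots\in\mathbb{Z}_+$ the numbers $f\circ T_{n_1}\circ\dots\circ T_{n_j}(0)$ converge to a point of $f(K)$.
\end{lem}
\begin{proof}
We have
$$
f(T_a(x))=u+\frac{\lambda}{a+c+\frac1{r+x}}=u+\frac\lambda b+\frac{\lambda x}{b^2r^2+b(br-1)x},
$$
and $0<\frac{br-1}{br^2}<1$. The numbers in the second assertion equal $f([0;n_1,r,\ldots,n_j,r])$, so they tend to $f([0;n_1,r,n_2,r,\ldots])$.
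\end{proof}

In the next two lemmas several continued fractions are built in turn, each new partial quotient being chosen greedily. An alternating procedure of this kind, for two summands with large partial quotients, was introduced by Shulga \cite{Shulga} and developed by Gayfulin and Nesharim \cite{GN}.

\begin{lem}\label{two}
Let $r=1$. Suppose that the charts $f_1,f_2$ and the number $d=u_2-u_1$ satisfy
\begin{equation}\label{linked}
d>0,\qquad\lambda_1>(2+c_1)d,\qquad\lambda_1\lambda_2\ge5d^2 .
\end{equation}
Then $f_1(K)\cap f_2(K)\ne\varnothing$.
\end{lem}
\begin{proof}
Put $\sigma=\lambda_1/d$. As $\sigma>2+c_1$, there is a largest $a\in\mathbb{Z}_+$ for which $b=a+c_1+1$ is less than $\sigma$. Then $b\ge2$ and $b<\sigma\le b+1$. By Lemma \ref{chart} the first two parameters of $f_1\circ T_a$ are $u'=u_1+\lambda_1/b$ and $\lambda'=\lambda_1/b^2$. The number $d'=u'-u_2$ satisfies
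$$
0<d'=d\,\frac{\sigma-b}{b}\le\frac db .
$$
Hence $\lambda_2\lambda'\ge5d^2/b^2\ge5d'^2$ and
$$
\frac{\lambda_2}{d'}\ge\frac{b\lambda_2}{d}=\frac b\sigma\cdot\frac{\lambda_1\lambda_2}{d^2}\ge\frac23\cdot5>2+c_2 .
$$
So the ordered pair $(f_2,f_1\circ T_a)$ satisfies \eqref{linked} again, and $d'\le d/2$.

Repeating this step, we refine the two charts alternately, each of them infinitely often. By Lemma \ref{chart} their values at $0$ converge to points of $f_1(K)$ and $f_2(K)$. These points coincide, because the distance $d$ tends to zero.
\end{proof}

For $r>1$ the estimate for $\lambda_1\lambda_2/d^2$ loses a factor $r^2$ at each step. A third continued fraction more than makes up for this loss.

\begin{lem}\label{three}
Let $r\ge1$ and let $f_1,f_2,f_3$ be charts.
\begin{enumerate}
\item If $0<\rho\le\frac1{3r^2}\min_i\lambda_i$, then $u_1+u_2+u_3+\rho\in f_1(K)+f_2(K)+f_3(K)$.
\item If all $u_i$ are positive and $0<\rho\le\frac1{3r^2}\min_i\frac{\lambda_i}{u_i}$, then $u_1u_2u_3(1+\rho)\in f_1(K)\cdot f_2(K)\cdot f_3(K)$.
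\end{enumerate}
\end{lem}
\begin{proof}
We treat both parts together. Let $z$ be the number to be represented. At step $n=1,2,\ldots$ we refine the chart with index $i\equiv n\pmod3$. Using the parameters that are current just before this step, define $\rho_n$ and $h_n$ by
$$
\begin{array}{lll}
z=u_1+u_2+u_3+\rho_n,\quad&h_n=\rho_n\quad&\text{in part 1},\\[2pt]
z=u_1u_2u_3(1+\rho_n),&h_n=u_i\rho_n\quad&\text{in part 2}.
\end{array}
$$
Thus $h_n$ is the amount by which $u_i$ would have to grow in order to reach $z$ exactly. Put $\sigma_n=\lambda_i/h_n$.

Suppose that $\rho_n>0$ and $\sigma_n\ge3r^2$. Since $1+c_i+\frac1r\le3$, we can choose $a\in\mathbb{Z}_+$ so that $b_n=a+c_i+\frac1r$ satisfies $\sigma_n<b_n\le\sigma_n+1$. Replace $f_i$ by $f_i\circ T_a$. This adds $\lambda_i/b_n=h_n\sigma_n/b_n$ to $u_i$, and the amount still missing from $u_i$ becomes
$$
h_n'=h_n\,\frac{b_n-\sigma_n}{b_n}\in\Bigl(0,\frac{h_n}{b_n}\Bigr].
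$$
As $u_i$ has grown, in both parts we obtain
\begin{equation}\label{rho}
0<\rho_{n+1}\le\rho_n/b_n .
\end{equation}

It remains to show that $\sigma_n\ge3r^2$ for all $n$. For $n=1,2,3$ this follows from the hypothesis and \eqref{rho}. Assume it for $n$, $n+1$ and $n+2$. The chart changed at step $n$ is left alone at the next two steps. Therefore
$$
h_{n+3}=h_n'\,\frac{\rho_{n+3}}{\rho_{n+1}}\le\frac{h_n}{b_nb_{n+1}b_{n+2}} .
$$
At step $n$ the parameter $\lambda_i$ was divided by $b_n^2r^2$. Hence
$$
\sigma_{n+3}\ge\frac{\sigma_n}{b_n}\cdot\frac{b_{n+1}b_{n+2}}{r^2}\ge\frac34\cdot\frac{(3r^2)^2}{r^2}>3r^2 .
$$
So the process never stops, and $\rho_n\to0$ by \eqref{rho}. By Lemma \ref{chart} each $u_i$ converges to a point in the image of $K$ under the original chart $f_i$. The sum, respectively the product, of these three points is $z$.
\end{proof}

We also need to know how closely a sum of unit fractions can approach an integer $N$ from below. For $N=1$ the sharp answer is a classical theorem of Curtiss \cite{Curtiss}. A cruder bound which is uniform in $N$ is enough for us.

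\begin{lem}\label{unit}
Let $N\in\mathbb{Z}$ and $n_1,\ldots,n_k\in\mathbb{Z}_+$. If $\delta=N-\sum_{i=1}^k\frac1{n_i}$ is positive, then $\delta\ge2^{-2^{k+2}}$.
\end{lem}
\begin{proof}
Assume that $n_1\le\dots\le n_k$. Put $\delta_j=N-\sum_{i\le j}\frac1{n_i}>0$ and $y_j=\max(1,1/\delta_j)$. Then $y_0=1$. We claim that
\begin{equation}\label{yj}
y_j\le2^{j(j+1)/2}\,y_0y_1\cdots y_{j-1}\qquad(1\le j\le k).
\end{equation}
Call an index $j$ \emph{light} if $1/n_j\le\delta_{j-1}/2$, and \emph{heavy} otherwise. For a light $j$ we have $\delta_j\ge\delta_{j-1}/2$, which gives \eqref{yj}.

Now let $j$ be heavy. For $i\le j$ denote by $i'$ the first heavy index with $i'\ge i$. Then
$$
n_i\le n_{i'}<\frac{2}{\delta_{i'-1}}\le\frac{2^{i'-i+1}}{\delta_{i-1}}\le2^{j-i+1}y_{i-1}.
$$
Since $n_1\cdots n_j\delta_j$ is a positive integer, $y_j\le n_1\cdots n_j$, and \eqref{yj} follows again.

For $S_j=\log_2(y_0\cdots y_j)$ inequality \eqref{yj} reads $S_j\le2S_{j-1}+\frac{j(j+1)}2$. Consequently
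$$
\log_2y_k\le S_k\le2^k\sum_{j\ge1}\frac{j(j+1)}{2^{j+1}}=2^{k+2}.
$$
\end{proof}

The last lemma is a special case of the thickness theorem of Astels \cite{Astels}, whose proof goes back to Hall \cite{Hall}. We include the short argument. A \emph{gap} of a compact set $C\subset\mathbb{R}$ is a bounded component of $\mathbb{R}\setminus C$.

\begin{lem}\label{thick}
Let $C$ be a compact set with convex hull $I$, and let $k\ge2$. Suppose that for every gap $G$, both closed intervals of length $|G|/(k-1)$ adjacent to $G$ lie in $I$ and meet no gap of length at least $|G|$. Then the sum of $k$ copies of $C$ equals the sum of $k$ copies of $I$.
\end{lem}
\begin{proof}
Let $t\in I_1+\dots+I_k$, where initially $I_1=\dots=I_k=I$. Choose a longest gap $G$ contained in one of these intervals, say $I_1=I'\cup G\cup I''$. We shall replace $I_1$ by $I'$ or $I''$ and repeat. The lengths of the chosen gaps do not increase.

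Each endpoint of $I_1$ is an endpoint of $I$ or of a gap chosen earlier. So the hypothesis gives $|I'|,|I''|\ge|G|/(k-1)$. By the same reasoning at the earlier steps, each of $I_2,\ldots,I_k$ has length at least $|G|/(k-1)$. Hence the interval $S=I_2+\dots+I_k$ is at least as long as $G$, and
$$
(I'+S)\cup(I''+S)=I_1+S .
$$
Thus one of the two replacements keeps $t$ in the sum.

Only finitely many gaps are longer than a given positive number. So either no gaps remain at some step, or the lengths of the chosen gaps tend to zero. In both cases $t$ is a limit of sums of $k$ points of $C$, and compactness finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s1}
In this section and the next one $r=1$, so $m=\varphi-1$. Fractional parts of elements of $\mathcal E_1$ lie in $(0,\varphi-1]$, and those of elements of $\mathcal O_1$ lie in $[\varphi-1,1)$. The sum of two such fractional parts belongs to the open interval $(\varphi-1,\varphi)$. Hence $\mathcal E_1+\mathcal O_1$ does not meet $\varphi+\mathbb{Z}$.

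It remains to represent every $t\in(\varphi-2,\varphi-1)$. Put
$$
\chi(x)=\frac{x}{1+x},\qquad h(x)=t+\chi(x).
$$
For $w\in K$ we have $-\chi(w)=-1+\frac1{1+w}\in\mathcal O_1$. So it is enough to show that $h(K)$ meets $K$.

The chart $h$ has parameters $(t,1,1)$, and the identity has parameters $(0,1,0)$. Let $F_1=F_2=1$, $F_{n+1}=F_n+F_{n-1}$ be the Fibonacci numbers. The iterates of $T_1$ are
$$
T_1^j(x)=\frac{F_{2j}+F_{2j-1}x}{F_{2j+1}+F_{2j}x}.
$$
Thus the first two parameters of $T_1^j$ and of $\chi\circ T_1^j$ are respectively
$$
\Bigl(\frac{F_{2j}}{F_{2j+1}},\ \frac1{F_{2j+1}^2}\Bigr)\qquad\text{and}\qquad\Bigl(\frac{F_{2j}}{F_{2j+2}},\ \frac1{F_{2j+2}^2}\Bigr).
$$
The fractions $F_{2j}/F_{2j+1}$ increase to $\varphi-1$, and the fractions $F_{2j}/F_{2j+2}$ increase to $2-\varphi$. In each of the cases 1)--5) we give two charts which satisfy \eqref{linked}. One of them maps $K$ into $K$ and the other maps $K$ into $h(K)$, so Lemma \ref{two} settles the case.

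\medskip\noindent
1) $\varphi-2<t\le-\frac13$. Choose $j\ge2$ with $\frac{F_{2j-2}}{F_{2j}}\le-t<\frac{F_{2j}}{F_{2j+2}}$. Let $f_1$ be the identity and $f_2=h\circ T_1^j$. Then
$$
0<d\le\frac1{F_{2j}F_{2j+2}}\le\frac1{24},\qquad\lambda_1=1,\qquad\frac{\lambda_1\lambda_2}{d^2}\ge F_{2j}^2\ge9 .
$$

\noindent
2) $-\frac13<t<0$. Let $f_1=h$ and let $f_2$ be the identity. Then $0<d<\frac13$ and $\lambda_1=\lambda_2=1$.

\medskip\noindent
3) $0<t<\frac12$. Choose $n\ge2$ with $\frac1{n+1}\le t<\frac1n$. Let $f_1=h$ and $f_2=T_{n-1}$, so that $u_2=\frac1n$ and $\lambda_2=\frac1{n^2}$. Then
$$
0<d\le\frac1{n(n+1)}\le\frac16,\qquad\lambda_1=1,\qquad\frac{\lambda_1\lambda_2}{d^2}\ge(n+1)^2\ge9 .
$$

\noindent
4) $\frac12<t<\frac35$. Let $f_1=T_1$, whose parameters are $(\frac12,\frac14,\frac12)$, and $f_2=h$. Then $0<d<\frac1{10}$. Hence $(2+c_1)d<\frac14=\lambda_1$ and $\lambda_1\lambda_2/d^2>25$.

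\medskip\noindent
5) $\frac35\le t<\varphi-1$. Choose $j\ge2$ with $\frac{F_{2j}}{F_{2j+1}}\le t<\frac{F_{2j+2}}{F_{2j+3}}$. Let $f_1=h$ and $f_2=T_1^{j+1}$. Then
$$
0<d\le\frac1{F_{2j+1}F_{2j+3}}\le\frac1{65},\qquad\lambda_1=1,\qquad\frac{\lambda_1\lambda_2}{d^2}\ge F_{2j+1}^2\ge25 .
$$

\noindent
6) The two remaining values are represented explicitly:
$$
0=[0;2,\overline{1}]+[-1;\overline{1}],\qquad
\frac12=\frac1{\sqrt3}+\Bigl(\frac12-\frac1{\sqrt3}\Bigr)=[0;1,\overline{1,2}]+[-1;1,11,\overline{1,12}].
$$
This proves the theorem. \hfill$\square$

\section{Proof of Theorem \ref{th2}}\label{s2}
First let $z$ be irrational. The fractional parts of the multiples of $z$ are dense in $(0,1)$, so there are integers $k\ge2$ and $n\ge1$ such that
$$
0<d:=zk-n<\tfrac13\min(1,z).
$$
The charts $f_1=-zk+z\chi$ and $f_2=-n+\chi$ satisfy \eqref{linked}, because $u_2-u_1=d$, $\lambda_1=z>3d$ and $\lambda_1\lambda_2=z>9d^2$. By Lemma \ref{two} there are $w,w'\in K$ with
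$$
n-\chi(w')=z\,(k-\chi(w)).
$$
Now $x=\frac1{k-\chi(w)}=T_{k-1}(w)$ belongs to $\mathcal E_1$ and $y=n-\chi(w')$ belongs to $\mathcal O_1$. Both numbers are positive, and $xy=z$.

Next let $z=p/q$ be rational. The fraction need not be reduced, so we may assume that $p,q\ge3$. Put
$$
v=[q-1;\overline{1,p-2,1,q-2}],\qquad y=[p-1;\overline{1,q-2,1,p-2}].
$$
Then $v=[q-1;1,y-1]=q-\frac1y$, and in the same way $y=p-\frac1v$. Therefore $qy=vy+1=pv$, that is $y/v=z$. Finally, $y\in\mathcal O_1$ and $x=1/v=[0;q-1,\overline{1,p-2,1,q-2}]\in\mathcal E_1$. \hfill$\square$

\section{Proof of Theorem \ref{th3}}\label{s3}
\emph{The upper bound.} Since $\mathcal E_r\subset\mathcal E(A)$, it is enough to write every $\rho_0\in(0,1]$ as a sum of $\lceil\log_2\log_2r\rceil+6$ elements of $K$. We begin with a variant of the greedy algorithm for Egyptian fractions.

Put $\theta=\frac1{r+m}\in(0,1)$, so that $\frac1{a+\theta}=T_a(m)\in K$ for every $a\in\mathbb{Z}_+$. Given $\rho_i\in(0,1]$, take the least $a\in\mathbb{Z}_+$ with $a+\theta>1/\rho_i$. Then $a+\theta\le1/\rho_i+1$, and hence
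$$
0<\rho_{i+1}:=\rho_i-\frac1{a+\theta}\le\frac{\rho_i^2}{1+\rho_i}.
$$
It follows that $\rho_1\le\frac12$ and $\rho_j\le2^{-2^{j-1}}$ for $j\ge1$. For $j=\lceil\log_2\log_2r\rceil+3$ this gives
$$
0<\rho_j\le\frac1{r^4}\le\frac1{3r^2}.
$$
By the first part of Lemma \ref{three}, applied to three copies of the identity, $\rho_j$ is a sum of three elements of $K$. So $\rho_0$ is a sum of $j+3$ elements of $K$, as required.

\medskip\noindent
\emph{The lower bound.} If $x=[a_0;a_1,a_2,\ldots]\in\mathcal E(A)$, then $x=a_0+\frac1{a_1+\vartheta}$ with $0<\vartheta<\frac1r$. Therefore
$$
0<a_0+\frac1{a_1}-x<\frac1r .
$$
Let $k=g(\mathcal E(A))$ and write $-k/r$ as a sum of $k$ elements of $\mathcal E(A)$. Adding the corresponding inequalities, we find $N\in\mathbb{Z}$ and $n_1,\ldots,n_k\in\mathbb{Z}_+$ with
$$
0<N-\sum_{i=1}^k\frac1{n_i}<\frac kr .
$$
By Lemma \ref{unit}, $r<k\cdot2^{2^{k+2}}<2^{2^{k+3}}$. Thus $k>\log_2\log_2r-3$.

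\medskip\noindent
\emph{Two summands.} We show that no $t$ slightly smaller than $t_0=\frac r{r+1}$ lies in $\mathcal E_r+\mathcal E_r$. An element $x\in K$ with first partial quotient $a$ satisfies
\begin{equation}\label{cyl}
\frac{1}{a+\frac1r}<x<\frac{1}{a+\frac1{r+1}} .
\end{equation}
Suppose that $x+y\equiv t\pmod1$, where $x,y\in K$ have first partial quotients $a\le a'$. By \eqref{cyl} we have $0<x+y<1+\frac r{r+2}$, so $x+y=t$ if $t$ is close enough to $t_0$. If $a=1$, then $x>t_0$. If $a=a'=2$, then $x+y>\frac{2r}{2r+1}>t_0$. Hence $a\ge2$ and $a'\ge3$.

For $r=2$ the pair $(a,a')=(2,3)$ gives $x+y>\frac25+\frac27>t_0$, and every other pair gives $x+y<\frac37+\frac3{13}<t_0$.

For $r=3$ all elements of $K$ are less than $\frac45$. So the fraction $\frac1{r+1}$ in \eqref{cyl} may be replaced by $\frac5{19}$, and $x+y<\frac{19}{43}+\frac{19}{62}<t_0$.

For $r\ge4$ we have $x+y<\frac{r+1}{2r+3}+\frac{r+1}{3r+4}$. The right-hand side equals $\frac{135}{176}<t_0$ when $r=4$, and it is less than $\frac56\le t_0$ when $r\ge5$.

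In every case the equality $x+y=t$ is impossible for $t$ in a left neighbourhood of $t_0$. \hfill$\square$

\section{Proof of Theorem \ref{th4}}\label{s4}
The set $\mathcal O_r\cap(0,1)$ lies in the interval $[\frac1{r+m},\frac1r)$. Denote the length of this interval by $\ell$. The equality $m=T_1(m)$ means that $m=\frac{r+m}{r+m+1}$. Hence
$$
\frac1\ell=\frac{r(r+m)}{m}=r(r+m+1),\qquad 0<1-m=\frac1{r+m+1}<\frac1r,
$$
and therefore
\begin{equation}\label{ell}
r(r+2)-1<\frac1\ell<r(r+2).
\end{equation}
Modulo $1$, the sums of $k$ elements of $\mathcal O_r$ lie in an interval of length $k\ell$. So $g(\mathcal O_r)\ge r(r+2)$.

Now put $k=r(r+2)\ge8$. Let $K_N$ consist of those elements of $K$ whose partial quotients of odd order are at most $N$. It is a compact set with convex hull $[\mu,m]$, where $\mu=[0;N,r,N,r,\ldots]$. Put
$$
\eta=\frac1{r+\mu}-\frac1{r+m}.
$$
Then $\eta<\ell<\frac17$, and $\eta\to\ell$ as $N\to\infty$. Since $k\ell>1$ by \eqref{ell}, we may fix $N$ so large that
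\begin{equation}\label{eta}
\frac{N-1}{N}\cdot\frac{\eta}{1-\eta}\ge\frac1{k-1}.
\end{equation}
In particular $k\eta>1$. Consider the chart
$$
\omega(x)=\frac1r-\frac1{r+x}=\frac{r^{-2}x}{1+x/r}
$$
and the set $C=\omega(K_N)$. The convex hull of $C$ has length $\eta$, and $\frac1r-C\subset\mathcal O_r$. So the theorem will follow once we check that $C$ satisfies the hypothesis of Lemma \ref{thick}.

Let $f=\omega\circ T_{n_1}\circ\dots\circ T_{n_j}$, where $j\ge0$ and all $n_i\le N$, and let $(u,\lambda,c)$ be the parameters of $f$. For $1\le a\le N$ put
$$
J_a=f\circ T_a([\mu,m])=\Bigl\{u+\frac\lambda s:\ s_a\le s\le s_a+\eta\Bigr\},\qquad s_a=a+c+\frac1{r+m}>a .
$$
From left to right these intervals are $J_N,\ldots,J_1$. Let $G_a$ be the open interval between $J_{a+1}$ and $J_a$. Every gap of $C$ has this form for some $f$ and some $a<N$. We have
$$
|J_a|=\frac{\lambda\eta}{s_a(s_a+\eta)},\qquad|G_a|=\frac{\lambda(1-\eta)}{(s_a+\eta)(s_a+1)} .
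$$
Both lengths decrease in $a$, and
\begin{equation}\label{ratios}
\frac\eta{1-\eta}<\frac{|J_a|}{|G_a|}<\frac{2\eta}{1-\eta}<1,\qquad
\frac{|J_{a+1}|}{|G_a|}>\frac a{a+1}\cdot\frac\eta{1-\eta},\qquad
\frac{|G_{a+1}|}{|G_a|}>\frac13 .
\end{equation}

To the right of $G_a$ lies $J_a$. By \eqref{eta} and \eqref{ratios} its length is at least $|G_a|/(k-1)$. It is shorter than $G_a$, so it contains no gap as long as $G_a$.

To the left of $G_a$ lies the convex hull of $J_N\cup\dots\cup J_{a+1}$. It is made up of intervals $J_i$ and $G_i$ with $i>a$, all of which are shorter than $G_a$. So it too contains no gap as long as $G_a$. If $a\le N-2$, its length exceeds $|G_{a+1}|>|G_a|/3\ge|G_a|/(k-1)$. If $a=N-1$, its length is $|J_N|\ge|G_a|/(k-1)$ by \eqref{eta} and \eqref{ratios}.

By Lemma \ref{thick} the sum of $k$ copies of $C$ is an interval of length $k\eta>1$. Hence every real number is a sum of $k$ elements of $\mathcal O_r$. \hfill$\square$

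\section{Proof of Theorem \ref{th5}}\label{s5}
Let $z>0$ and put $\varepsilon=\frac{\min(1,z)}{9r^4}$. We shall apply the second part of Lemma \ref{three} to the charts
$$
f_1(x)=n+x,\qquad f_2=T_a,\qquad f_3=1+T_j
$$
with suitable $n,a,j\in\mathbb{Z}_+$. Each of them maps $K$ into the set of positive elements of $\mathcal E_r$.

We choose $j$ first. The numbers $u_3=1+\frac1{j+1/r}$ lie in $(1,2)$ and are different for different $j$. So the numbers $z'=z/u_3$ form an infinite subset of $(z/2,z)$. A bounded interval contains only finitely many fractions with denominator at most $1/\varepsilon$. Hence we may fix $j$ for which $z'$ is either irrational or a rational number with reduced denominator greater than $1/\varepsilon$.

Put $b=a+\frac1r$. By the choice of $z'$ there are arbitrarily large $a$ such that
$$
z'b=n+\delta,\qquad n\in\mathbb{Z}_+,\quad0<\delta\le\varepsilon .
$$
For such $a$ and $n$ we have $u_1=n$ and $u_2=1/b$, so
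$$
z=u_1u_2u_3(1+\rho),\qquad\rho=\frac\delta n,\qquad\frac{\lambda_1}{u_1}=\frac1n,\qquad\frac{\lambda_2}{u_2}=\frac1{br^2}.
$$
As $a\to\infty$, the number $\rho$ tends to $0$ and the ratio $b/n$ tends to $1/z'<2/z$. Thus for large $a$ we have $b/n<3/z$ and
$$
\rho\le\frac\varepsilon n\le\frac1{3r^2}\cdot\frac{\lambda_1}{u_1},\qquad
\rho\le\frac{3\varepsilon}{zb}\le\frac1{3r^2}\cdot\frac{\lambda_2}{u_2},\qquad
\rho\le\frac1{3r^2}\cdot\frac{\lambda_3}{u_3}.
$$
By Lemma \ref{three}, $z\in f_1(K)\cdot f_2(K)\cdot f_3(K)$. \hfill$\square$

\medskip\noindent
\textbf{Remark 1.} For $r\ge2$ the least number of factors from $\mathcal E_r$ needed to represent every positive number is therefore $2$ or $3$. Our argument does not decide which, because Lemma \ref{two} requires $r=1$. The exact value of $g(\mathcal E_r)$ also remains open.

\end{document}
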